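\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\poly}{poly}

\title{\bf A Short Proof of the Computability of\\ Continuous Maximum Entropy Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leake and Vishnoi proved that the maximum entropy distribution with a prescribed mean can be computed in polynomial time, for any balanced prior with an integration oracle, and unconditionally for the uniform prior on rank-$k$ Hermitian projections. We give a short proof of both statements. The general one follows from a single lower bound on the dual objective and the ellipsoid method. For projections, we obtain the Taylor coefficients of the partition function exactly, from the characteristic polynomial of the input and one $k\times k$ determinant. The algorithm computes no eigenvalues, so repeated eigenvalues need no separate treatment. The proof uses neither the Harish-Chandra--Itzykson--Zuber formula nor the Schur--Horn theorem.
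\end{abstract}

\section{Introduction}

\paragraph{Entropy maximizing distributions.}
Fix a probability measure $\mu$ on a set $\Omega\subset\R^d$ and a point $A$ inside $\hull(\Omega)$. Among the distributions on $\Omega$ with mean $A$, the closest one to $\mu$ in KL divergence has density proportional to $e^{-\langle Y^\star,X\rangle}$, where $Y^\star$ solves a finite-dimensional convex program. A basic example is the set $\cP_k$ of $n\times n$ Hermitian projections of rank $k$. For $k=1$, the optimal value gives the barycentric entropy of a quantum state.

\paragraph{Computability of entropy maximizing distributions.}
Singh and Vishnoi \cite{SV14} showed how to approximate $Y^\star$ for finite $\Omega$, and Leake and Vishnoi \cite{LV20} treated continuous $\Omega$. Both bound $\|Y^\star\|$ and then run the ellipsoid method, which must evaluate $\int e^{-\langle Y,X\rangle}d\mu(X)$ to high precision.

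For $\cP_k$, this integral accounts for most of the proof in \cite{LV20}. The Schur--Horn theorem reduces the problem to diagonal matrices. The integral is then evaluated by passing to the simplex when $k=1$, and by the Harish-Chandra--Itzykson--Zuber (HCIZ) formula \cite{HC57,IZ80} when $k>1$. The resulting expressions divide by differences of eigenvalues. Repeated applications of L'H\^opital's rule therefore lead to determinants that depend on the pattern of multiplicities, with a further computation for the gradient. The extension to compact Lie groups \cite{LV20b} and the survey \cite{LV21} follow the same route.

\subsection{Our contributions}

\paragraph{The integral.}
We replace all of these steps by one identity, Proposition~\ref{prop:hankel}, which is valid for every Hermitian $Y$ and is proved here from a Gaussian integral. It turns the evaluation of the integral into rational arithmetic followed by one logarithm. This is the main simplification.

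\paragraph{The general algorithm.}
We keep the geometric idea behind the norm bound of \cite{SV14,LV20}, but apply it directly to the dual objective. The resulting inequality gives the existence of $Y^\star$ and the bound on its norm at once, and strong duality follows in a few lines. The two-parameter interiors and the Slater-type arguments of \cite{LV20} are not needed.

\paragraph{Related work.}
The Gaussian device in our proof comes from physics. Fujii, Kashiwa and Sakoda \cite[\S2.2]{FKS96} use it to reach the $k$-fold integral \eqref{eq:kfold} below, which they evaluate for distinct eigenvalues as a sum of $\binom nk$ residues; see also \cite{FS03}. Converting such an integral to a Hankel determinant is the classical identity of Heine and Andr\'eief. A relation between Hankel determinants and Grassmannian integrals is also derived in \cite[Lemma C.6]{Sra26}, from the HCIZ formula and a confluent limit. We therefore claim no priority for the determinantal identity. Our point is that expanding it at infinity, instead of at the eigenvalues, gives the algorithm with almost no further work.

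\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $B_\delta(X)$ for the open Euclidean ball, and $\cH_n$ for the $n\times n$ Hermitian matrices with $\langle Y,X\rangle=\Tr(YX)$. The map $Y\mapsto\operatorname{Re}Y+\operatorname{Im}Y$ is an isometry from $\cH_n$ onto $\R^{n\times n}$ and provides rational orthonormal coordinates. Let $\mu_k$ be the unitarily invariant probability measure on $\cP_k$. It is the law of $QQ^*$, where $Q$ is a uniformly random $n\times k$ matrix with $Q^*Q=I$; we write $dQ$ for the law of $Q$. All inputs to algorithms are rational, and accuracy parameters lie in $(0,1)$.

\paragraph{Changes of variables.}
We use two standard Jacobians. The symbol $\doteq$ means equality up to a nonzero factor that depends only on $n$ and $k$. For nonnegative or integrable integrands, polar coordinates on $\C^{n\times k}$, $k\le n$, give \cite[Proposition 1]{For17}
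\begin{equation}\label{eq:polar}
\int_{\C^{n\times k}}\psi(G)\,dG\doteq\int_{W\in\cH_k,\,W\succ0}\det(W)^{n-k}\int\psi(QW^{1/2})\,dQ\,dW .
\end{equation}
If $\psi$ is a symmetric function of the eigenvalues $s=s(S)$ of $S\in\cH_k$, then \cite[Proposition 4.1.1]{AGZ10}
\begin{equation}\label{eq:weyl}
\int_{\cH_k}\psi(s(S))\,dS\doteq\int_{\R^k}\psi(s)\,\Delta(s)^2\,ds,\qquad \Delta(s):=\prod_{a<b}(s_b-s_a).
\end{equation}

\paragraph{The ellipsoid method.}
An \emph{evaluation oracle} for $g:\R^d\to\R$ takes rational $Y$ and $\delta>0$ and returns $g(Y)$ to within $\delta$. As in \cite{LV20}, we quote the ellipsoid method. The following is \cite[Theorem 4.3.13]{GLS88}, due to Yudin and Nemirovski, applied to $g/\Lambda$ on the ball of radius $R+1$.

\begin{theorem}[Ellipsoid method]\label{thm:ellipsoid}
Let $g:\R^d\to\R$ be convex and $\Lambda$-Lipschitz with $g(0)=0$. Given integers $\Lambda,R\ge1$, an $\epsilon>0$ and an evaluation oracle for $g$, a deterministic algorithm finds a rational $Y^\circ$ with
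$g(Y^\circ)\le\min_{\|Y\|\le R}g(Y)+\epsilon$
in oracle time $\poly(d,\log\Lambda,\log R,\log\epsilon^{-1})$.
\end{theorem}

\section{The maximum entropy framework}

Let $\mu$ be a probability measure on a bounded set $\Omega\subset\R^d$. (Normalizing a finite measure only shifts the objective below by a constant.) Let $\{X:\cL(X)=B\}$ be the affine hull of $\Omega$, and put $V:=\ker\cL$. A point $A\in\hull(\Omega)$ is in the \emph{$\eta$-interior} if $A+H\in\hull(\Omega)$ for all $H\in V$ with $\|H\|<\eta$. Following \cite{LV20}, $\mu$ is \emph{balanced} if, for a fixed polynomial $f$,
\[
\mu(B_\delta(X))\ge e^{-f(1/\delta,\,d)}\qquad\text{for all }X\in\Omega,\ 0<\delta\le1 .
\]
We may assume that $f\neq 0$ has nonnegative integer coefficients, and that $1/\eta$ is an integer.

The primal program maximizes $-\int\nu\log\nu\,d\mu$ over probability densities $\nu$ with mean $A$. The dual program minimizes, over $Y\in V$,
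\[
F_A(Y):=\langle Y,A\rangle+\cE_\mu(Y)=\log\int e^{\langle Y,A-X\rangle}d\mu(X),
\qquad
\cE_\mu(Y):=\log\int e^{-\langle Y,X\rangle}d\mu(X).
\]
The function $F_A$ is convex by H\"older's inequality, and $F_A(0)=0$. Since $A-X\in V$ for $X\in\Omega$, projecting $Y$ orthogonally onto $V$ does not change $F_A(Y)$. A minimizer $Y^\star$ over $V$ is therefore a minimizer over $\R^d$. We abbreviate $\cE_{\mu_k}$ to $\cE_k$.

\section{Formal statement of the results}

The following are Theorem 4.4, Theorem 4.5 and Corollary 4.9 of \cite{LV20}. As there, the algorithms know $\eta$, $r$ and $f$.

\begin{theorem}[General algorithm]\label{thm:main}
Let $\mu$ be balanced, and let $\Omega$ lie in a ball of radius $r$. Given $(\cL,B)$, a point $A$ in the $\eta$-interior of $\hull(\Omega)$, an $\epsilon>0$ and an evaluation oracle for $\cE_\mu$, one can compute $Y^\circ\in V$ with
\[
F_A(Y^\circ)\le F_A(Y^\star)+\epsilon
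\]
in time polynomial in $d$, $\eta^{-1}$, $\log\epsilon^{-1}$, $\log r$ and the bit lengths of $A,\cL,B$. The oracle is called only at points of norm $\poly(d,\eta^{-1})$.
\end{theorem}

\begin{theorem}[Counting oracle]\label{thm:oracle}
Given $1\le k\le n$, $Y\in\cH_n$ and $\delta>0$, one can compute $\cE_k(Y)$ and $\nabla\cE_k(Y)$ to within $\delta$ in time polynomial in $n$, $\|Y\|$, $\log\delta^{-1}$ and the bit length of $Y$.
\end{theorem}

\begin{corollary}[Algorithm for $\cP_k$]\label{cor:Pk}
Given $1\le k\le n$, a matrix $A$ in the $\eta$-interior of $\hull(\cP_k)$ and $\epsilon>0$, one can compute $Y^\circ\in\cH_n$ with $F_A(Y^\circ)\le F_A(Y^\star)+\epsilon$ in time polynomial in $n$, $\eta^{-1}$, $\log\epsilon^{-1}$ and the bit length of $A$.
\end{corollary}

In \cite{LV20}, the oracle of Theorem~\ref{thm:main} also supplies gradients, and Theorem~\ref{thm:oracle} is stated for diagonal $Y$. The dependence on $\|Y\|$ is expressed there as the number of bits of $e^{-y_i}$, where the $y_i$ are the diagonal entries. Appendix~\ref{app:duality} translates the guarantee on $Y^\circ$ into one on distributions.

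\section{Technical overview}

In every direction $Y\in V$, some point of $\Omega$ lies roughly $\eta$ beyond $A$, and a small ball around that point has non-negligible mass. Hence $F_A$ grows linearly, which confines $Y^\star$ to a ball of polynomial radius (Section~\ref{sec:box}).

On that ball, polynomially many Taylor terms approximate $e^{-\langle Y,X\rangle}$ well, so it suffices to compute the moments of $\langle Y,X\rangle$. Up to an explicit factor, the integral over $\cP_k$ is the density at the identity of the Gram matrix of $k$ Gaussian vectors with covariance $Y^{-1}$. Fourier inversion expresses this density through $\det(zI+Y)$ alone, and the moments can be read off (Section~\ref{sec:oracle}). Section~\ref{sec:algorithm} combines the two parts.

\section{Bounding box}\label{sec:box}

\begin{lemma}[Linear growth]\label{lem:growth}
Let $A$ be in the $\eta$-interior of $\hull(\Omega)$, and suppose $\mu(B_{\eta/2}(X))\ge e^{-\kappa}$ for all $X\in\Omega$. Then
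\[
F_A(Y)\ge\tfrac\eta2\|Y\|-\kappa\qquad\text{for all }Y\in V.
\]
In particular, a minimizer $Y^\star\in V$ exists and $\|Y^\star\|\le2\kappa/\eta$.
\end{lemma}

\begin{proof}
Let $Y\neq0$ and $0<s<\eta$. The point $A-sY/\|Y\|$ is a convex combination of points of $\Omega$, so one of them, $X_0$, satisfies $\langle Y,A-X_0\rangle\ge s\|Y\|$. Restricting the integral to $B_{\eta/2}(X_0)$ gives $F_A(Y)\ge(s-\eta/2)\|Y\|-\kappa$. Let $s\uparrow\eta$. The last claim follows because $F_A$ is continuous and $F_A(0)=0$.
\end{proof}

\section{Counting oracle for $\cP_k$}\label{sec:oracle}

\subsection{Evaluating the dual integral}

For $Y\in\cH_n$, put $Z(Y):=\int e^{-\langle Y,X\rangle}d\mu_k(X)$ and define numbers $h_m(Y)$ by
\[
\frac1{\det(I+zY)}=\sum_{m\ge0}h_m(Y)\,z^m .
\]

\begin{proposition}[Determinantal formula]\label{prop:hankel}
Let $1\le k\le n/2$, and let $M(Y)$ be the $k\times k$ matrix with entries
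\[
M_{ab}(Y):=\sum_{m\ge0}\frac{h_m(Y)}{(m+n-1-a-b)!},\qquad 0\le a,b<k .
\]
Then $\det M(0)\ne0$, and $Z(Y)=\det M(Y)/\det M(0)$ for every $Y\in\cH_n$.
\end{proposition}

\begin{proof}
For $\rho>\|Y\|$, expanding $1/\det(zI+Y)=\sum_m h_m(Y)z^{-n-m}$ on the circle $|z|=\rho$ gives
\begin{equation}\label{eq:contour}
M_{ab}(Y)=\frac1{2\pi i}\oint_{|z|=\rho}\frac{z^{a+b}e^z}{\det(zI+Y)}\,dz .
\end{equation}
Thus $\det M$, like $Z$, is real analytic on $\cH_n$. It suffices to prove $Z(Y)\doteq\det M(Y)$ for $Y\succ0$: the identity then extends to all $Y$, and $Z(0)=1$ fixes the constant.

Let $Y\succ0$, with eigenvalues $y_1,\dots,y_n$. Define $\varphi$ on $\cH_k$ by
\[
\varphi(W):=\det(W)^{n-k}\int e^{-\Tr(YQWQ^*)}\,dQ\quad\text{if }W\succ0,
\]
and $\varphi(W):=0$ otherwise. This function is continuous and integrable, and $\varphi(I)=Z(Y)$. By \eqref{eq:polar}, its Fourier transform at a matrix $S$ with eigenvalues $s_1,\dots,s_k$ is
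\[
\widehat\varphi(S):=\int e^{-i\Tr(SW)}\varphi(W)\,dW
\doteq\int_{\C^{n\times k}}e^{-\Tr(YGG^*)-i\Tr(SG^*G)}\,dG
\doteq\prod_{a=1}^k\frac1{\det(Y+is_aI)} .
\]
For the last step, use eigenbases of $Y$ and $S$, in which the exponent is $-\sum_{j,a}(y_j+is_a)|G_{ja}|^2$.

The polynomial $\Delta(s)^2$ has degree $2k-2\le n-2$ in each variable, so $\widehat\varphi$ is integrable by \eqref{eq:weyl}. Put $w(s):=e^{is}/\det(Y+isI)$. Fourier inversion at $W=I$, followed by \eqref{eq:weyl}, gives
\begin{equation}\label{eq:kfold}
Z(Y)\doteq\int_{\R^k}\Delta(s)^2\prod_{a=1}^kw(s_a)\,ds
=k!\,\det\left[\int_\R s^{a+b}w(s)\,ds\right]_{0\le a,b<k}.
\end{equation}
The equality comes from expanding both Vandermonde determinants $\Delta(s)$ and integrating term by term.

In the $(a,b)$ entry, substitute $z=is$ and close the contour in the left half-plane. That half-plane contains all the poles $-y_j$, and the integrand is $O(|z|^{-2})$ there. By \eqref{eq:contour}, the entry equals $2\pi\, i^{-a-b}M_{ab}(Y)$. Removing the constants from the rows and columns gives $Z(Y)\doteq\det M(Y)$.
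\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
The map $X\mapsto I-X$ gives $\cE_k(Y)=-\Tr Y+\cE_{n-k}(-Y)$, with $\cE_0=0$. So assume $1\le k\le n/2$. Set
\[
T:=\lceil n\|Y\|\rceil,\qquad N:=6T+\lceil\log_2(4/\delta)\rceil,\qquad
Z_N:=\sum_{m<N}\frac1{m!}\int(-\langle Y,X\rangle)^m\,d\mu_k(X).
\]
On $\cP_k$ we have $|\langle Y,X\rangle|\le T$, so $Z(Y)\ge e^{-T}$. Taylor's theorem and $(2T)^N/N!\le e^{2T}$ give
\[
\left|\frac{Z_N}{Z(Y)}-1\right|\le e^{2T}\,\frac{T^N}{N!}\le e^{4T}2^{-N}\le\frac\delta4 .
\]
Hence $|\log Z_N-\cE_k(Y)|\le\delta/2$, and it is enough to compute $Z_N$ exactly and output its logarithm to within $\delta/2$.

Now $Z_N$ is the sum of the coefficients of $t^0,\dots,t^{N-1}$ in $Z(tY)$. Since $h_m(tY)=t^mh_m(Y)$, Proposition~\ref{prop:hankel} shows that these are also the first $N$ coefficients of the polynomial
\[
\frac1{\det M(0)}\,\det\left[\sum_{m<N}\frac{h_m(Y)\,t^m}{(m+n-1-a-b)!}\right]_{0\le a,b<k}.
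\]
The algorithm computes $\det(I+zY)$, inverts it modulo $z^N$ to get the $h_m(Y)$, and expands this polynomial. The numbers $h_m(Y)$ have polynomial bit length: $|h_m(Y)|\le(n\|Y\|)^m$, and $q^mh_m(Y)$ is an integer if $q$ is a common denominator of the entries of $Y$. Determinants of matrices of univariate polynomials are computable in polynomial time by interpolation and Gaussian elimination. This proves the claim for $\cE_k(Y)$.

For the gradient, let $H$ be a coordinate unit vector. The second derivative of $\cE_k$ along $H$ is the variance of $\langle H,X\rangle$ under a distribution on $\cP_k$, so it lies in $[0,k]$. A difference quotient with step $\tau$, formed from values accurate to $\tau^2$, therefore gives the partial derivative to within $(k/2+2)\tau\le3n\tau$. There are $n^2$ coordinates, so $\tau=\delta/(3n^2)$ suffices.
\end{proof}

\section{Computing maximum entropy measures}\label{sec:algorithm}

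\subsection{The ellipsoid framework}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Round $r$ up to a positive integer. By Lemma~\ref{lem:growth}, $\|Y^\star\|\le R:=2\eta^{-1}f(2\eta^{-1},d)$. Since $\|A-X\|\le2r$ on $\Omega$, the function $F_A$ is $2r$-Lipschitz, and so $|F_A(Y)|\le2r\|Y\|$. To keep the oracle calls at points of small norm, we minimize
\[
g(Y):=\max\{F_A(Y),\ 4r\|Y\|-6rR\}.
\]
This function is convex and $4r$-Lipschitz. It equals $F_A(Y)$ when $\|Y\|\le R$, and it equals the second term when $\|Y\|\ge3R$. Evaluating $g$ thus requires $\cE_\mu$ only at points of norm less than $3R$. Theorem~\ref{thm:ellipsoid} returns, within the stated time, a point $Y^\circ$ with
\[
F_A(Y^\circ)\le g(Y^\circ)\le g(Y^\star)+\epsilon=F_A(Y^\star)+\epsilon .
\]
Output its orthogonal projection onto $V=\ker\cL$, which has the same value of $F_A$.
\end{proof}

\subsection{Rank-$k$ projections}

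\begin{proof}[Proof of Corollary~\ref{cor:Pk}]
Here $d=n^2$ and $r=\sqrt k$. We may assume $k<n$, since $\cP_n$ is a point; the affine hull is then given by $\Tr X=k$. Take a maximal $\delta$-separated subset of $\cP_k$. By comparing volumes, it has at most $(1+2\sqrt k/\delta)^{d}$ points. The $\delta$-balls around these points cover $\cP_k$, and by unitary invariance all $\delta$-balls centered on $\cP_k$ have the same mass. Therefore
\[
\mu_k(B_\delta(X))\ge(1+2\sqrt k/\delta)^{-d}\ge e^{-2d^2/\delta}\qquad\text{for all }X\in\cP_k,
\]
so $\mu_k$ is balanced. Apply Theorem~\ref{thm:main}. Its queries have polynomial norm and bit length, so Theorem~\ref{thm:oracle} answers each of them in polynomial time.
\end{proof}

\appendix

\section{Strong duality and closeness of the approximate distribution}\label{app:duality}

The proofs above do not use this appendix. It records the standard argument showing that, in the setting of Theorem~\ref{thm:main}, the output describes the maximum entropy distribution. Let $\nu_Y(X):=e^{-\langle Y,X\rangle-\cE_\mu(Y)}$.

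\begin{proposition}
The density $\nu_{Y^\star}$ is the unique primal optimum, its entropy is $F_A(Y^\star)$, and $D_{\mathrm{KL}}(\nu_{Y^\star}\|\nu_{Y^\circ})\le\epsilon$.
\end{proposition}

\begin{proof}
Since $\Omega$ is bounded, we may differentiate under the integral to get $0=\nabla F_A(Y^\star)=A-\int X\nu_{Y^\star}d\mu$. So $\nu_{Y^\star}$ is feasible. For every feasible $\nu$ and every $Y$,
\[
D_{\mathrm{KL}}(\nu\|\nu_Y)=\int\nu\log\nu\,d\mu+F_A(Y).
\]
The left side is nonnegative and vanishes only if $\nu=\nu_Y$ almost everywhere. Taking $Y=Y^\star$ proves the first two claims. Taking $\nu=\nu_{Y^\star}$ and $Y=Y^\circ$ gives $D_{\mathrm{KL}}(\nu_{Y^\star}\|\nu_{Y^\circ})=F_A(Y^\circ)-F_A(Y^\star)\le\epsilon$.
\end{proof}

The value $g(Y^\circ)$ in the proof of Theorem~\ref{thm:main}, taken before the final projection, is within $\epsilon$ of $F_A(Y^\star)$. The optimal entropy is therefore computable in the same time. For $\cP_1$, this recovers the algorithm for barycentric quantum entropy in \cite[Corollary 4.11]{LV20}.

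\end{document}
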